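\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\def \N {\mathbb N}
\def \Z {\mathbb Z}
\def \R {\mathbb R}
\def \E {\mathbb E}
\def \O {\mathcal O}
\def \P {\mathcal P}
\def \Q {\mathcal Q}
\def \F {\mathcal F}
\def \C {\mathcal C}
\def \eps {\varepsilon}

\begin{document}
\title{Remote past along a single order in amenable group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37A15, 37A35; Secondary 43A07, 20F60}
\keywords{Countable amenable group, multiorder, Pinsker sigma-algebra, remote past, predictive set, virtually cyclic group.}

\begin{abstract}
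Downarowicz, Oprocha, Wi\c{e}cek and Zhang described the Pinsker sigma-algebra of a process over an infinite countable amenable group $G$ as the intersection of the remote pasts along all translates of a typical order of a multiorder. We show that the translates are not needed: the Pinsker sigma-algebra equals the remote past along almost every single order.

We then decide for which groups ``almost every'' can be dispensed with. An order which serves all processes exists if and only if $G$ is virtually cyclic. On every other amenable group, no sequence of subsets $A_n\subset G$ whatsoever has the Pinsker sigma-algebra as its tail for all processes. This follows from a dichotomy: either one of the sets $A_n$ misses part of the Pinsker sigma-algebra of some process, or there is a process isomorphic to a Bernoulli shift which is completely determined by its values on each $A_n$.
\end{abstract}

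\maketitle
\tableofcontents

\section{Introduction: motivation and outline of the paper}
For an automorphism $T$ of a probability space and a finite partition $\P$, the theorem of Rokhlin and Sinai \cite{RS} identifies the Pinsker sigma-algebra of the process with its remote past:
\begin{equation}\label{RS}
\Pi_T(\P)=\bigcap_{n\ge1}\P^{(-\infty,-n]}.
\end{equation}
This formula has two features which one would like to keep on other groups:
\begin{enumerate}[(1)]
\item it involves just one order of the acting group,
\item this order is the same for all processes.
\end{enumerate}
We show that on amenable groups the first feature can always be kept, and we find all groups on which the second one can.

\medskip
Throughout, $G$ is an infinite countable amenable group with unit $e$. A \emph{process} is a measure-preserving action $(X,\mu,G)$ on a standard probability space together with a finite partition $\P$. For $D\subset G$ we write $\P^D=\bigvee_{g\in D}g^{-1}(\P)$. The \emph{Pinsker sigma-algebra} $\Pi_G(\P)$ is the largest invariant sub-sigma-algebra of $\P^G$ of entropy zero. Sigma-algebras are compared modulo sets of measure zero.

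\begin{defn}[\cite{DOWZ}]
Let $\tilde\O$ be the set of total orders on $G$ of type $\Z$, that is, isomorphic to $(\Z,<)$. The group acts on $\tilde\O$ by the rule $a\ g(\prec)\ b\iff ag\prec bg$. A \emph{multiorder} $(\tilde\O,\nu,G)$ is given by an invariant Borel probability measure $\nu$ on $\tilde\O$.
\end{defn}
We denote by $k^\prec$ the element in position $k\in\Z$, where $0^\prec=e$, and we put $(-\infty,-n]^\prec=\{k^\prec:k\le-n\}$. Multiorders exist on every amenable group. They are special among the invariant random orders, which were used to compute entropy by Kieffer \cite{K} and by Alpeev, Meyerovitch and Ryu \cite{AMR}. Descriptions of the Pinsker sigma-algebra for $\Z^d$ go back to Conze \cite{C} and Kami\'nski \cite{Ka}, who use the lexicographic order together with partitions other than the given one. For general $G$, the orbital method of Rudolph--Weiss \cite{RW} and Danilenko \cite{Da} transfers relative entropy theory from $\Z$. Our starting point is the theorem of Downarowicz, Oprocha, Wi\c{e}cek and Zhang \cite[Theorem 7.4]{DOWZ}: for every process and every multiorder,
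\begin{equation}\label{old}
\Pi_G(\P)=\bigcap_{g\in G}\bigcap_{n\ge1}\P^{(-\infty,-n]^{g(\prec)}}\quad\text{for $\nu$-almost every }\prec.
\end{equation}
Equivalently, a fixed set lies in $\Pi_G(\P)$ if and only if it lies in almost every remote past. This leaves room for a remote past to contain further sets, varying with $\prec$.

\smallskip
In Section \ref{s2} we show that there are no such sets, so the intersection over $g$ can be deleted from \eqref{old} (Theorem \ref{ae}). This is a short step from the tools of \cite{DOWZ}. The exceptional set of orders depends on the process, and the rest of the paper asks whether it has to.

\smallskip
Section \ref{s3} states the answer, which is our main result (Theorem \ref{main} and Corollary~\ref{char}):
\begin{quote}
\emph{There are sets $A_1,A_2,\ldots\subset G$ such that $\Pi_G(\P)=\bigcap_n\P^{A_n}$ for all processes if and only if $G$ is virtually cyclic. In that case they can be taken to be the pasts of one order of type $\Z$.}
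\end{quote}
Nothing is assumed about the shape of the sets $A_n$. Thus on every other amenable group, starting with $\Z^2$, each order fails for some process, and the random choice of the order in Theorem~\ref{ae} cannot be avoided. The closest earlier results known to us are the following. Chandgotia and Weiss \cite{CW} studied \emph{predictive} sets in $\Z$ and $\Z^d$, from which every process of entropy zero can be predicted; our Lemma \ref{doub} is modeled on their theorem that such sets meet all symmetric infinite parallelepipeds. Ornstein and Weiss \cite{OW} proved that every ergodic transformation of finite entropy has a generator determined by its two-sided tail. We show that, unless $G$ is virtually cyclic, the same phenomenon occurs for \emph{all} sets large enough to capture Pinsker sigma-algebras.

\smallskip
Sections \ref{s4}--\ref{s6} contain the heart of the proof, which is combinatorial. From a set which behaves like a past we extract an approximate invariant order on a subgroup of finite index. An argument in the spirit of H\"older's theorem on Archimedean ordered groups then shows that $G$ is virtually cyclic.

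\smallskip
Section \ref{s7} returns to processes and completes the proof by a coding argument.

\section{Pinsker sigma-algebra via one typical order}\label{s2}

\begin{thm}\label{ae}
For every process $(X,\mu,G,\P)$ and every multiorder $(\tilde\O,\nu,G)$ we have
\begin{equation}\label{new}
\Pi_G(\P)=\bigcap_{n\ge1}\P^{(-\infty,-n]^\prec}\quad\text{for $\nu$-almost every }\prec.
\end{equation}
\end{thm}

\begin{cor}\label{vc}
If $G$ is virtually cyclic, then some order of type $\Z$ satisfies \eqref{new} for all processes.
\end{cor}
\begin{proof}
Write $G=\bigsqcup_{j=0}^{d-1}c_j\langle z\rangle$ and order the elements $c_jz^n$ according to the value of $nd+j$. This order is fixed by $z$, so its orbit is finite. Apply Theorem \ref{ae} to the uniform measure on the orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ae}]
We may assume that $\P$ generates. Consider the product action on $(X\times\tilde\O,\mu\times\nu)$. Let $\Sigma$ be the sigma-algebra of the second coordinate and let $\Pi'$ be the Pinsker sigma-algebra relative to $\Sigma$. Let $\F_n$ be generated by $\Sigma$ and the functions $(x,\prec)\mapsto\P(k^\prec(x))$, $k\le-n$, where $\P(x)$ is the atom containing $x$. We use the identity
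\begin{equation}\label{rel}
\Pi'=\bigcap_{n\ge1}\F_n,
\end{equation}
which is obtained in \cite[Theorem 7.1 and the proof of Theorem 7.4]{DOWZ} from the relative version of \eqref{RS}.

First we show that $\Pi'=\Pi_G(\P)\otimes\Sigma$, by a device of independent copies related to \cite{GTW}. The inclusion $\supset$ is clear. Let $f$ be bounded and $\Pi'$-measurable, and let $\phi$ be a bounded measurable function on $\tilde\O$. On $(X\times\tilde\O^\N,\mu\times\nu^\N)$, each function $f(x,\prec_i)\phi(\prec_i)$ is measurable with respect to the Pinsker sigma-algebra relative to $\tilde\O^\N$. By the law of large numbers, so is
$$
f_\phi(x)=\int f(x,\prec)\phi(\prec)\,\mathrm d\nu.
$$
Since $X$ is independent of $\tilde\O^\N$, this means that $f_\phi$ is $\Pi_G(\P)$-measurable. Letting $\phi$ run through an orthonormal basis of $L^2(\nu)$ consisting of bounded real functions, we get $f=\sum_\phi f_\phi\otimes\phi$. This proves the inclusion $\subset$.

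Now let $f$ be a bounded measurable function on $X$. For $\nu$-almost every $\prec$ and $\mu$-almost every $x$,
$$
\E(f|\F_n)(x,\prec)=\E_\mu\bigl(f\big|\P^{(-\infty,-n]^\prec}\bigr)(x).
$$
Indeed, if only the coordinates $-m\le k\le-n$ are used on both sides, this follows by splitting $\tilde\O$ into countably many sets on which these $k^\prec$ are constant. Then we let $m\to\infty$ and use the martingale theorem.

Let $n\to\infty$. By the reverse martingale theorem and \eqref{rel}, the left side converges almost everywhere to $\E(f|\Pi')=\E_\mu(f|\Pi_G(\P))$. For each $\prec$, the right side converges $\mu$-almost everywhere to the conditional expectation of $f$ given the remote past. Taking $f$ from a countable dense subset of $L^2(\mu)$, we see that for almost every $\prec$ the two sigma-algebras in \eqref{new} have the same conditional expectation operator. Hence they coincide.
\end{proof}

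\section{The concept of a sufficient set}\label{s3}

\begin{defn}
A set $A\subset G$ is \emph{sufficient} if $\Pi_G(\P)\subset\P^A$ for every process.
\end{defn}
Pinsker sigma-algebras are invariant, so right translates of sufficient sets are sufficient. In the next theorem, measurable sets form a complete metric space with the distance $\mu(Z\triangle Z')$.

\begin{thm}\label{main}
Suppose that $G$ is not virtually cyclic and that $A_1,A_2,\dots$ are sufficient subsets of $G$. Let $(X,\mu,G)$ be a free action and let $\P$ be a finite partition. Then, for a residual family of sets $Z\subset X$, the partition $\Q=\P\vee\{Z,Z^c\}$ satisfies
$$
\P^G\subset\Q^{A_n}\quad\text{for all }n.
$$
In particular, if $\P$ generates, then $\bigcap_n\Q^{A_n}$ is the full sigma-algebra.
\end{thm}

The proof will be completed in Section \ref{s7}. We first record the main consequence.

\begin{cor}\label{char}
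The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $G$ is virtually cyclic;
\item some order of type $\Z$ on $G$ satisfies \eqref{new} for all processes;
\item there are sets $A_n\subset G$, $n\in\N$, with $\Pi_G(\P)=\bigcap_n\P^{A_n}$ for all processes.
\end{enumerate}
\end{cor}
\begin{proof}
Corollary \ref{vc} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. In (iii) all the sets $A_n$ are sufficient. If (i) fails, apply Theorem \ref{main} to the Bernoulli shift on two symbols. We obtain a four-set generator $\Q$ of positive entropy with $\bigcap_n\Q^{A_n}=\Q^G$, contrary to (iii).
\end{proof}

\begin{exam}
On $\Z^2$, the half-planes $A_n=\{(i,j):i\le-n\}$ are not sufficient. A process which is constant on each column, with independent fair bits on different columns, has entropy zero and trivial $\bigcap_n\P^{A_n}$. (So Theorem \ref{ae} does not extend to all invariant random orders: it fails for the lexicographic one.) On the other hand, cofinite sets are sufficient by Theorem \ref{ae}, and for them Theorem \ref{main} gives an analog of the result of \cite{OW}.
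\end{exam}

We now introduce two combinatorial properties. A \emph{chain of cubes} is a sequence $O_0,O_1,\dots$ of finite subsets of $G$ with $O_0=\{e\}$ and $O_n=O_{n-1}\sqcup O_{n-1}t_n$ (disjoint union) for some $t_n\in G$. Its terms are called \emph{cubes}, and $O_n$ is an \emph{extension} of $O_{n-1}$.

\begin{defn}
A set $A\subset G$ has the \emph{doubling property} if for every finite $F\subset G$, every $v\in G$ and every chain of cubes there is $k\in\bigcup_nO_nO_n^{-1}$ with $Fkv^{-1}\subset A$.
\end{defn}

\begin{lem}\label{doub}
Every sufficient set has the doubling property.
\end{lem}
\begin{proof}
Fix a nonempty $F$, an element $v$ and a chain of cubes, and put $\Delta=\bigcup_nO_nO_n^{-1}$. For a fixed $n$, let $(\xi^n_g)_{g\in G}$ be independent bits, equal to $1$ with probability $2^{-n-1}$. Put $\xi^j=0$ for $j>n$, and for $j=n,\dots,1$ define
\begin{equation}\label{max}
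\xi^{j-1}_g=\max\bigl(\xi^j_g,\ \xi^j_{t_j^{-1}g}\bigr).
\end{equation}
The joint law is invariant under the right shifts, and $\xi^j_g=1$ with probability at most $2^{-j-1}$. Since $\xi^0_g=\max_{o\in O_n}\xi^n_{o^{-1}g}$, the bit $\xi^0_e$ is independent of $(\xi^0_g)_{g\notin\Delta}$ and vanishes with probability $(1-2^{-n-1})^{2^n}$.

Pass to a weak* limit point of the joint laws as $n\to\infty$. The bounds and the independence persist, \eqref{max} holds for all $j$, and $\xi^0_e$ is not constant. The process $\xi=\xi^0$ is a factor of every $\xi^j$, hence it has entropy zero.

Next we use additive secret sharing. Given $\xi$, choose independently for each $g$ a vector $(U^f_g)_{f\in F}\in\{0,1\}^F$, uniformly among those with sum $\xi_g$ modulo $2$. Put
$$
Y_h=\bigl(U^f_{f^{-1}h}\bigr)_{f\in F}\qquad(h\in G).
$$
This is a finite-valued stationary process with $\xi$ as a factor. As $Av$ is sufficient, $\xi_e$ is a function of $Y|_{Av}$. Now $Y|_{Av}$ consists of the bits $U^f_g$ with $fg\in Av$, and any proper subfamily of $(U^f_g)_{f\in F}$ is uniformly distributed whatever $\xi$ is. So $Y|_{Av}$ is a function of the bits $\xi_g$ with $Fg\subset Av$ and of randomness independent of $\xi$. If none of these $g$ belonged to $\Delta$, then $\xi_e$ would be independent of $Y|_{Av}$, a contradiction.
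\end{proof}

\begin{rem}
Our results are unchanged if only ergodic processes are admitted. Indeed, suppose that $A$ is sufficient for those. The second half of the proof, applied to any nonconstant ergodic binary $\xi$ of entropy zero, shows that $A$ contains a right translate of each finite set. By the mean ergodic theorem along translated F\o lner sets, $\P^A$ then contains the invariant sets of $\P^G$ for every process. So Lemma~\ref{doub} follows by ergodic decomposition, and this lemma is our only use of sufficiency.
\end{rem}

The second property comes from index coding \cite{BBJK}. Think of an observer at $s\in G$ who sees the sites in $As$.

\begin{defn}
Let $A\subset G$. A nonempty finite set $S\subset G$ is \emph{$\eps$-compressible} if there is a map $\Lambda:\{0,1\}^S\to\{0,1\}^r$ with $r\le\eps|S|$ such that, for each $s\in S$, the bit $w_s$ is a function of $\Lambda(w)$ and $w|_{S\cap As}$. The set $A$ is \emph{compressing} if $\eps$-compressible sets exist for every $\eps>0$.
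\end{defn}

\begin{thm}\label{comb}
If some $A\subset G$ has the doubling property and is not compressing, then $G$ is virtually cyclic.
\end{thm}

In Sections \ref{s4}--\ref{s6} we fix such a set $A$ and prove Theorem \ref{comb}. Note that $e\notin A$, since otherwise we could take $r=0$. Note also that for any infinite subgroup $H$, the set $A\cap H\subset H$ satisfies the same two hypotheses.

\section{Absence of short cycles}\label{s4}
\subsection{Preparatory lemmas}
By a \emph{mean} on $G^\ell$ we understand a left-invariant finitely additive probability on all subsets. We identify it with an invariant measure on the Stone--\v Cech compactification. A set $E\subset G^\ell$ is \emph{large} if $m(E)>0$ for some mean $m$, and \emph{null} otherwise. It is \emph{syndetic} if finitely many of its left translates cover $G^\ell$. For any left F\o lner sequence $(\Phi_n)$ in $G^\ell$ one has
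$$
\max_m m(E)=\lim_n\sup_{x\in G^\ell}\frac{|E\cap\Phi_nx|}{|\Phi_n|}.
$$
We will use the following standard consequences.
\begin{enumerate}[(N1)]
\item Null sets form an ideal, invariant under left and right translations and permutations of coordinates. A Cartesian product is large if and only if its factors are. The sets $\{x:x_j=gx_i\}$, $i\ne j$, are null.
\item If $E$ is large and $N$ is null, then some finite subset of $E$ has no right translate contained in $N$.
\item A syndetic set is large, and it remains syndetic when a null set is removed.
\end{enumerate}

The \emph{Bohr topology} on $G$ is the group topology induced by the finite-dimensional unitary representations. It is totally bounded, so nonempty Bohr-open sets are syndetic. The first lemma is a well-known form of F\o lner's theorem \cite{F}.

\begin{lem}\label{rec}
Let $U_1,\dots,U_\ell$ be measurable sets in a measure-preserving $G$-action on a probability space, and put $c(u)=\mu(\bigcap_iu_i^{-1}U_i)$ for $u\in G^\ell$. If $c(w)>0$, then there are $\delta>0$ and Bohr-open sets $V_i\ni w_i$ such that $c>\delta$ on $V_1\times\dots\times V_\ell$ outside a null set.
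\end{lem}
\begin{proof}
The closed span of the finite-dimensional invariant subspaces of $L^2(\mu)$ is the $L^2$-space of an invariant sigma-algebra (see e.g.\ \cite[Chapter 2]{KL}). Let $f_i$ be the conditional expectation of $\mathbf 1_{U_i}$ with respect to it, and put $c_0(u)=\int\prod_if_i\circ u_i\,\mathrm d\mu$. This function is Bohr-continuous, and $c_0(w)>0$ because $f_i>0$ almost everywhere on $U_i$.

By telescoping, $c-c_0$ is a sum of terms $\langle\psi\circ u_i,h\rangle$, where $\psi=\mathbf 1_{U_i}-f_i$, $\|h\|_2\le1$, and $h$ does not depend on $u_i$. For finite $\Phi\subset G$ and any $g\in G$,
$$
\frac1{|\Phi|}\sum_{u\in\Phi g}|\langle\psi\circ u,h\rangle|^2\le\Bigl\|\frac1{|\Phi|}\sum_{u\in\Phi}(\psi\circ u)\otimes(\psi\circ u)\Bigr\|_2 .
$$
Since $\psi$ is orthogonal to all finite-dimensional invariant subspaces, the right side tends to $0$ along a F\o lner sequence. Hence $\{|c-c_0|>\delta\}$ is null for every $\delta>0$, and the lemma follows.
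\end{proof}

For $Q\subset G^2$, a finite $K\subset G$ and $g\in G$ we write
\begin{gather*}
Q^*=\{(y,x):(x,y)\in Q\},\qquad Q\cdot g=\{(xg,yg):(x,y)\in Q\},\\
K\cdot Q=\{(ux,vy):u,v\in K,\ (x,y)\in Q\}.
\end{gather*}
An \emph{$\ell$-cycle} of $Q$ is a point $x\in G^\ell$ with $(x_i,x_{i+1})\in Q$ for all $i$ modulo $\ell$. For $V_1,V_2\subset G$ let
$$
R(V_1,V_2)=\{(x,y)\in V_1\times V_2:yx^{-1}\in A\}.
$$
The next two lemmas use only the doubling property.

\begin{lem}\label{total}
If $V_1,V_2$ are nonempty and Bohr-open, and $R=R(V_1,V_2)$, then $R\cup R^*$ is syndetic. In particular, $R$ is large.
\end{lem}
\begin{proof}
If $R=V_1\times V_2$, this is clear. Otherwise take $v\in V_1$ and $u\in V_2$ with $uv^{-1}\notin A$. Call a cube $O$ admissible if
$$
vO\subset V_1,\qquad uO\subset V_2,\qquad uOO^{-1}v^{-1}\cap A=\varnothing.
$$
The cube $\{e\}$ is admissible. By the doubling property, some admissible $O$ has no admissible extension. Choose a Bohr-open $V\ni e$ with $vOVV^{-1}\subset V_1$ and $uOVV^{-1}\subset V_2$.

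Let $x,y\in V$ be such that $t=yx^{-1}\notin O^{-1}O$. Then $O\sqcup Ot$ satisfies the first two conditions, so it violates the third. Thus $uo't^{\pm1}o^{-1}v^{-1}\in A$ for some $o,o'\in O$ and some sign. This says that $(vox,uo'y)\in R$ or $(voy,uo'x)\in R$. So finitely many left translates of $R\cup R^*$ cover $V\times V$ minus a null set, and (N3) applies.
\end{proof}

\begin{lem}\label{split}
Let $E_1,E_2\subset G\times G^j$ and $t\in G$. If the set
$$
\{(x,z):(x,z)\in E_1,\ (tx,z)\in E_2\}
$$
is large, then so is
$$
\{(x,x',z):(x,z)\in E_1,\ (x',z)\in E_2,\ x'x^{-1}\in A\}.
$$
\end{lem}
\begin{proof}
Let $m$ be a mean which is positive on the first set, and put
$$
c(u,v)=m\{(x,z):(ux,z)\in E_1,\ (vx,z)\in E_2\}.
$$
Then $c(e,t)>0$. By Lemmas \ref{rec} and \ref{total}, for some $\delta>0$ the set of pairs with $vu^{-1}\in A$ and $c(u,v)>\delta$ is large. Let $m'$ be a mean which is positive on it. The formula
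$$
f\mapsto\int\Bigl(\int f(ux,vx,z)\,\mathrm dm(x,z)\Bigr)\mathrm dm'(u,v)
$$
defines a mean on $G^2\times G^j$. It is positive on the second set, since $(vx)(ux)^{-1}=vu^{-1}$.
\end{proof}

\subsection{Cycles in a Bohr neighborhood}
The proof of the next lemma iterates the standard code for a directed cycle; compare the lexicographic products in \cite{BKL}.

\begin{lem}\label{ampl}
For every $L\ge2$ there is a Bohr-open $V\ni e$ such that the $L$-cycles of $R(V,V)$ form a null set.
\end{lem}
\begin{proof}
Let $\C_0$ be the family of singletons. Let $\C_{k+1}$ consist of the disjoint unions $S_1\sqcup\dots\sqcup S_L$ with $S_i\in\C_k$ and $S_{i+1}S_i^{-1}\subset A$ for all $i$ modulo $L$. These families are invariant under right translations.

A member of $\C_k$ has $L^k$ elements and admits a map $\Lambda$ with $r=(L-1)^k$. Indeed, if $\Lambda_i$ works for $S_i$, use the $L-1$ sums $\Lambda_i+\Lambda_{i+1}$, $i<L$, modulo $2$. An observer in $S_i$ sees all of $S_{i+1}$, so knows $\Lambda_{i+1}$, and recovers $\Lambda_i$ from the sums. Since $A$ is not compressing, $\C_k$ is empty for large $k$.

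Suppose that the lemma fails. We reach a contradiction by showing, by induction on $k$, that every large $E\subset G$ contains a member of $\C_k$. The case $k=0$ is trivial.

Let $\mathcal Z$ be the set of $L$-cycles of $R(G,G)$, and let $m(E)>0$. Lemma \ref{rec} at $w=(e,\dots,e)$ and our supposition give $\delta>0$ such that
$$
\Bigl\{u\in\mathcal Z:m\bigl(\textstyle\bigcap_iu_i^{-1}E\bigr)>\delta\Bigr\}
$$
is large. Let $m'$ be a mean which is positive on this set. Since $\mathcal Z$ is invariant under simultaneous right translations, the mean
$$
f\mapsto\int\Bigl(\int f(u_1x,\dots,u_Lx)\,\mathrm dm(x)\Bigr)\mathrm dm'(u)
$$
is positive on $\mathcal Z\cap E^L$. Let $\mathcal Z'$ be the large set obtained from $\mathcal Z\cap E^L$ by removing the points with two equal coordinates.

For any set $U$ of positive measure in a measure-preserving $G$-action, there is $S\in\C_k$ such that $\bigcap_{s\in S}s^{-1}U$ has positive measure. Indeed, by Fatou's lemma $\{g:gy\in U\}$ is large for a set of $y$ of positive measure; now use the inductive hypothesis and the countability of $\C_k$. Apply this observation to the closure of $\mathcal Z'$ in the Stone--\v Cech compactification, successively for the $L$ coordinate actions of $G$. We obtain $S_i\in\C_k$ and $x\in G^L$ with $S_1x_1\times\dots\times S_Lx_L\subset\mathcal Z'$. Then $\bigcup_iS_ix_i$ is a member of $\C_{k+1}$ contained in $E$.
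\end{proof}

\begin{prop}\label{nocyc}
There is a Bohr-open $V\ni e$ such that, with $R=R(V,V)$, the $\ell$-cycles of $K\cdot R$ form a null set for every finite $K\subset G$ and every $2\le\ell\le8$.
\end{prop}
\begin{proof}
Choose $V$ as in Lemma \ref{ampl} for all $L\le16$ at once. The set in question is a finite union of left translates of sets of the form
$$
\{x\in G^\ell:(t_ix_i,x_{i+1})\in R\text{ for all }i\}.
$$
Suppose that one of these is large. Applying Lemma \ref{split} to the coordinates $x_1,\dots,x_\ell$ in turn, we replace each $t_ix_i$ by a new coordinate $x_i'\in Ax_i$ and keep the set large. The result consists of $2\ell$-cycles $(x_1,x_1',\dots,x_\ell,x_\ell')$ of $R$, contrary to the choice of $V$.
\end{proof}

\section{Construction of a positive cone}\label{s5}

\begin{prop}\label{cone}
There are a subgroup $G_0\subset G$ of finite index, a semigroup $P\subset G_0\setminus\{e\}$ and an element $a\in P$ with the following properties.
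\begin{enumerate}[(a)]
\item For every $t\in G_0$ we have $ata\in P$ or $at^{-1}a\in P$.
\item Let $H\subset G_0$ be an abelian subgroup and let $\lambda:H\to\R$ be a homomorphism, possibly zero, such that $\{|\lambda|<\eps\}$ is infinite for every $\eps>0$. Then for every finite $F\subset G_0$ there is $t\in H$ with $|\lambda(t)|<1$ and $FtF\subset P$.
\end{enumerate}
\end{prop}

The proof is preceded by two lemmas. Fix $V$ and $R$ as in Proposition \ref{nocyc}, and a symmetric Bohr-open $W\ni e$ with $WW\subset V$. Let $G_0$ be the subgroup generated by $W$; it has finite index. We write $\equiv$ for equality modulo null sets.

\begin{lem}\label{D}
There is $D\subset G_0$ such that the set $T=\{(x,y)\in G_0^2:yx^{-1}\in D\}$ satisfies:
\begin{enumerate}[(i)]
\item $T\cup T^*=G_0^2$;
\item $T\equiv(K\cdot R)\cap G_0^2$ for all sufficiently large finite $K\subset G$;
\item $(u,v)T\equiv T$ for all $u,v\in G_0$.
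\end{enumerate}
\end{lem}
\begin{proof}
Call $Q\subset G^2$ regular if $Q\cup Q^*=G^2$ and $Q\subset K\cdot R$ for some finite $K$. Any two regular sets $Q',Q''$ agree modulo a null set. Indeed, $Q'\setminus Q''\subset Q'\cap(Q'')^*$, and the latter set consists of $2$-cycles of some $K\cdot R$.

By Lemma \ref{total}, $Q=K_0\cdot R(W,W)$ is regular for some $K_0$. For $g\in W$ we have $R(W,W)\cdot g\subset R$. Hence the sets $Q\cdot g$ with $g\in W$ are regular, and so is their union $Q_1$. It follows that $Q\cdot g\equiv Q$ for $g\in W$, and therefore for all $g\in G_0$. Write $G_0=WC$ with $C\subset G_0$ finite. Then
$$
T':=\bigcup_{g\in G_0}Q\cdot g=\bigcup_{c\in C}Q_1\cdot c\equiv Q.
$$
The set $T=T'\cap G_0^2$ is invariant under simultaneous right translations by $G_0$, so it has the required form. It satisfies (i) because $T'\supset Q$, and (ii) because $K\cdot R$ is regular for $K\supset K_0$. By (ii), every $(u,v)T$ is contained in $T$ up to a null set, and (iii) follows.
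\end{proof}

Say that $t\in G$ is \emph{$(F,v)$-good} if $Ftv^{-1}\subset A$ or $Ft^{-1}v^{-1}\subset A$.

\begin{lem}\label{good}
Let $H$ and $\lambda$ be as in Proposition \ref{cone}(b). For every finite $\Phi\subset G$ there is $t\in H\cap W$ with $|\lambda(t)|<1$ which is $(\Phi,v)$-good for all $v\in\Phi$.
\end{lem}
\begin{proof}
Give $H$ the group topology generated by $\lambda$ and the Bohr topology of $G$. Every neighborhood of $e$ is infinite. To see this, cover $G$ by finitely many small Bohr-open sets, and take quotients of elements with small $|\lambda|$ which lie in the same set.

We prove by induction on $n$ that, for every finite $F$ and all $v_1,\dots,v_n\in G$, each open symmetric $U\ni e$ in $H$ contains infinitely many elements which are $(F,v_i)$-good for all $i\le n$. The case $n=0$ has just been settled.

For the inductive step we may assume that $v_n\in F$. Then $e$ is not $(F,v_n)$-good, as $e\notin A$. Call a cube $O\subset H$ admissible if $OO^{-1}$ lies in $U$ and contains no $(F,v_n)$-good element. By the doubling property, some admissible $O$ has no admissible extension. Put $\Delta=OO^{-1}$ and choose an open symmetric $U'\ni e$ with $\Delta U'\subset U$.

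For $t\in U'\setminus\Delta$, the cube $O\sqcup Ot$ has the set of quotients $\Delta\cup\Delta t\cup(\Delta t)^{-1}\subset U$. Hence $kt$ is $(F,v_n)$-good for some $k\in\Delta$. By the inductive hypothesis, infinitely many $t\in U'\setminus\Delta$ are $(F\Delta,v_i)$-good for all $i<n$. For these $t$, since $k$ and $t$ commute, $kt\in U$ is also $(F,v_i)$-good for all $i<n$. As $\Delta$ is finite, we obtain infinitely many such elements $kt$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cone}]
We write $I^{(n)}$ for the set of products of $n$ elements of $I$. For a finite symmetric set $F\subset G_0$ containing $e$, let
$$
D_F=\{t\in G_0:FtF\subset D\},\qquad T_F=\{(x,y)\in G_0^2:yx^{-1}\in D_F\}.
$$
The set $T_F$ is a finite intersection of left translates of $T$, so $T_F\equiv T$. Thus $T_F\cup T_F^*$ is syndetic, and $G_0=K(D_F\cup D_F^{-1})K$ for a finite symmetric $K\subset G_0$ containing $e$. In particular, $D_F\neq\varnothing$ for every $F$. Using this for larger sets $F$, we see that each $D_F$ contains a two-sided translate $K'gK'$ of any finite $K'\subset G_0$. Taking $K'=K$, we find $g\in D_F$ such that
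\begin{equation}\label{dich}
gtg\in D_F^{(3)}\quad\text{or}\quad gt^{-1}g\in D_F^{(3)}\qquad\text{for every }t\in G_0.
\end{equation}

\emph{The semigroup.} The $8$-cycles of $T$ form a null set, by Proposition \ref{nocyc} and Lemma \ref{D}(ii). By (N2), there is $F_1$ such that no set $F_1x_1\times\dots\times F_1x_8$ consists of such cycles. So $I=D_{F_1}$ satisfies $e\notin I^{(8)}$. Take $g$ as in \eqref{dich} for $F_1$, and put
$$
M=\{t\in G_0:gtg\in I^{(3)}\}.
$$
Then $M\cup M^{-1}=G_0$, and in particular $e\in M$. Choose $F_2$ so large that $J=D_{F_2}$ satisfies $g^{-1}Jg^{-1}\subset I$. If $s=dtd'$ with $d,d'\in J$ and $t\in M$, then
$$
g^{-1}sg^{-1}=(g^{-1}dg^{-1})(gtg)(g^{-1}d'g^{-1})\in I^{(5)}.
$$
Hence its inverse $gs^{-1}g$ is not in $I^{(3)}$. We have shown that $JMJ\subset M\setminus M^{-1}$. By induction, $J^{(2n)}\subset M\setminus M^{-1}$ for all $n\ge1$, so $e\notin J^{(2n)}$, and thus $e\notin J^{(n)}$. Let $P$ be the semigroup generated by $J$. It omits $e$, and (a) follows from \eqref{dich} for $F_2$.

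\emph{Property} (b). Let finite sets $\Phi_n$ increase to $G$, and let $t_n$ be given by Lemma \ref{good} for $\Phi_n$. After passing to a subsequence, $W=E^+\cup E^-$, where $E^\pm$ consists of those $v\in W$ for which $\Phi_nt_n^{\pm1}v^{-1}\subset A$ for all large $n$. For $u\in W$ and large $n$ we then have
\begin{equation}\label{see}
(v,ut_n)\in R\ \text{ if }v\in E^+,\qquad(vt_n,u)\in R\ \text{ if }v\in E^-.
\end{equation}
So every finite subset of $E^+\times E^-$ has a right translate, by some $(e,t_n)$, inside the null set $R\cap R^*$. By (N1) and (N2), one of $E^+$, $E^-$ is null. Replacing $t_n$ by $t_n^{-1}$ if necessary, we assume that $E^-$ is null. Then $KE^+=G$ for some finite $K$, which we take large enough for Lemma \ref{D}(ii). By \eqref{see}, every $(x,y)\in G^2$ satisfies $(x,yt_n)\in K\cdot R$ for all large $n$.

The set $N=((K\cdot R)\cap G_0^2)\setminus T_{F_2}$ is null. Fix $s,s'\in G_0$. The set $J(s')^{-1}\times J^{-1}s$ contains a right translate of every finite subset of $G_0^2$, so it is large. By (N2) it has a finite subset $\Psi$ with no right translate inside $N$. For large $n$, the translate $\Psi(e,t_n)$ lies in $(K\cdot R)\cap G_0^2$, and therefore meets $T_{F_2}$. This gives $p,p'\in J$ with $p^{-1}st_ns'(p')^{-1}\in J$, whence $st_ns'\in J^{(3)}\subset P$. So for every finite $F\subset G_0$ we have $Ft_nF\subset P$ when $n$ is large.
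\end{proof}

\section{From the positive cone to virtual cyclicity}\label{s6}

\begin{proof}[Proof of Theorem \ref{comb}]
Let $G_0$, $P$ and $a$ be as in Proposition \ref{cone}. Let $\tilde P$ be the set of $h\in G_0$ such that for every finite $F\subset G_0$ there is $n\ge1$ with $Fh^nF\subset P$. This set is invariant under conjugation in $G_0$, and it is disjoint from $\tilde P^{-1}$, because $P$ is a semigroup omitting $e$. By (b) with $H=\langle h\rangle$ and $\lambda=0$, every element of $G_0$ of infinite order belongs to $\tilde P\cup\tilde P^{-1}$. It follows that $P\subset\tilde P$.

Put $P_0=\bigcap_{i\in\Z}a^iPa^{-i}$. This semigroup contains $a$, omits $e$, and is normalized by $a$. We claim that, for $u\in G_0$,
\begin{equation}\label{four}
u\notin\tilde P^{-1}\ \Longrightarrow\ a^4u\in P_0.
\end{equation}
Apply (a) to $t=a^{i+3}ua^{-i-1}$. The element $at^{-1}a=a^{i+2}u^{-1}a^{-i-2}$ is not in $\tilde P$, hence not in $P$. So $ata=a^i(a^4u)a^{-i}\in P$ for every $i$, as claimed.

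For $u\in G_0$ define
$$
\psi(u)=\min\{n\in\Z:a^nu\in P_0\}.
$$
Since $a\in\tilde P$, some $a^nu$ lies in $P$, and then $a^{n+4}u\in P_0$ by \eqref{four}. Next, $a^nu\in P_0$ and $a^mv\in P_0$ imply $a^{n+m}uv\in P_0$. For $v=u^{-1}$ this forces $n+m\ge1$. So $\psi$ is well defined, and $\psi(uv)\le\psi(u)+\psi(v)$.

The element $u'=a^{\psi(u)-5}u$ satisfies $a^4u'\notin P_0$. By \eqref{four}, $u'\in\tilde P^{-1}$, so \eqref{four} applies to $(u')^{-1}$. After conjugation by a power of $a$ we get $a^{9-\psi(u)}u^{-1}\in P_0$, that is, $\psi(u)+\psi(u^{-1})\le9$. Together with $\psi(u)\le\psi(uv)+\psi(v^{-1})$, this yields
$$
\psi(u)+\psi(v)-9\le\psi(uv)\le\psi(u)+\psi(v).
$$
As usual on an amenable group, a mean $m$ on $G_0$ now defines a homomorphism
$$
\lambda(u)=\int\bigl(\psi(v)-\psi(uv)\bigr)\,\mathrm dm(v),
$$
and $|\lambda+\psi|\le9$. From $\psi(a^n)=1-n$ we get $\lambda(a)=1$. By \eqref{four}, $\lambda$ is bounded below on the semigroup $P$, hence nonnegative there. Consequently,
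\begin{equation}\label{one}
a^{-1}t\in P\ \Longrightarrow\ \lambda(t)\ge1.
\end{equation}

By \eqref{one}, $\lambda>0$ on $\tilde P$, so $\ker\lambda$ is a torsion group. If it were infinite, Proposition~\ref{cone} would apply to this group and the set $A\cap\ker\lambda$. It would produce a nonempty semigroup omitting $e$, which is impossible in a torsion group. Thus $\ker\lambda$ has finite order $q$.

Suppose that $\lambda(G_0)$ is dense in $\R$. The centralizer $C$ of $\ker\lambda$ in $G_0$ has finite index. For $x,y\in C$, the commutator $[x,y]$ lies in $\ker\lambda$ and commutes with $x$ and $y$, so $[x^q,y]=[x,y]^q=e$. Hence the $q$th powers of the elements of $C$ generate an abelian group $H$, and $\lambda(H)=q\lambda(C)$ is dense. Property (b) gives $t\in H$ with $|\lambda(t)|<1$ and $a^{-1}t\in P$, contrary to \eqref{one}.

So $\lambda(G_0)$ is infinite cyclic. As $\ker\lambda$ is finite, $G$ is virtually cyclic.
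\end{proof}

\section{Partitions determined by a sufficient set}\label{s7}
It remains to turn compressible sets into partitions. We write the values of $\Lambda$ into a sparse additional track, at sites visible to the observers who need them. In the two lemmas below, $A$ is a compressing set with the doubling property, and $e\notin A$.

\begin{lem}\label{store}
For every $\eps>0$ there is an $\eps$-compressible set $S$ such that $|S|\ge1/\eps$ and $\bigcap_{s\in S}As$ is infinite.
\end{lem}
\begin{proof}
By Lemma \ref{total}, $\kappa=m(R(G,G))>0$ for some mean $m$. Let $S_0$ be $\frac{\kappa\eps}2$-compressible, and put $S(t)=\{s\in S_0:t\in As\}$. By invariance, the $m$-average of $|S(yx^{-1})|$ equals $\kappa|S_0|$. So $|S(yx^{-1})|\ge\kappa|S_0|/2$ on a large set of pairs. By (N1), $|S(t)|\ge\kappa|S_0|/2$ for infinitely many $t$. Infinitely many of them give the same set $S(t)=S$. Extending words from $S$ to $S_0$ by zeros, we see that $S$ is $\eps$-compressible. Finally, $e\notin A$ forces $r\ge1$, so $|S|\ge1/\eps$.
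\end{proof}

\begin{lem}\label{code}
Let $(X,\mu,G)$ be free, let $\pi:X\to\{0,1\}^d$ and $z:X\to\{0,1\}$ be measurable, and let $\eta>0$. There are a measurable $z':X\to\{0,1\}$ with $\mu(z'\ne z)<\eta$, and a function of finitely many of the values $\pi(gx),z'(gx)$, $g\in A$, which equals $\pi(x)$ outside a set of measure less than $\eta$.
\end{lem}
\begin{proof}
Choose $M>0$ with $\exp(-M)<\eta/5$, and $\delta>0$ with $\delta M\le\min(\eta/5,1/200)$. Take $S$, $\Lambda$ and $r$ from Lemma \ref{store}, and put
$$
N=|S|,\qquad n=\lfloor\delta N\rfloor,\qquad p=M/N.
$$
If $\eps$ is small enough, then $p<1$, $dr\le n/10$, and both $N2^{-n/6}$ and $N\exp(-n/25)$ are less than $\eta/5$.

Choose $B=\{b_1,\dots,b_n\}\subset\bigcap_{s\in S}As$ inductively, so that $b_i^{-1}b_k\ne b_j^{-1}b_l$ whenever $i,j,l<k$. Then every $g\ne e$ has at most two representations $g=b_i^{-1}b_j$.

A Hamming ball of radius $n/5$ in $\{0,1\}^B$ has at most $2^{0.73n}$ elements. A greedy choice therefore gives $2^{dr}$ codewords at mutual distances greater than $n/5$. The balls of radius $n/5$ around them cover a proportion at most $2^{-n/6}$ of all words. After adding a suitable common vector to the codewords, we may assume by averaging that
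\begin{equation}\label{rare}
\mu\{c\in X:(z(bc))_{b\in B}\text{ is within $n/5$ of a codeword}\}\le2^{-n/6}.
\end{equation}
Identify the codewords with the elements of $\{0,1\}^{dr}$. For $c\in X$, let $w(c)$ be the codeword which records the values of $\Lambda$ on the $d$ binary layers of $(\pi(sc))_{s\in S}$.

Given a measurable set $C\subset X$ of \emph{centers}, define $z'$ as follows. If $x\notin BC$, put $z'(x)=z(x)$. Otherwise take the first $b\in B$ with $b^{-1}x\in C$, and put $z'(x)=w(b^{-1}x)_b$.

To decode $\pi(x)$, read for each $s\in S$ the word $(z'(bs^{-1}x))_{b\in B}$. Take the first $s$ for which it is within $n/10$ of a codeword, and interpret that codeword as $w(s^{-1}x)$. (If there is no such $s$, output a fixed value.) Then use the values $\pi(s's^{-1}x)$, $s'\in S\cap As$, to recover $\pi(x)$. All elements $bs^{-1}$ and $s's^{-1}$ used here lie in $A$. The result is correct unless one of the following occurs:
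\begin{enumerate}[(i)]
\item none of the points $s^{-1}x$, $s\in S$, is a center;
\item one of these points belongs to the set in \eqref{rare};
\item for one of these points $c$, more than $n/10$ points of $Bc$ lie in $B(C\setminus\{c\})$.
\end{enumerate}
Indeed, if (ii) and (iii) fail, then the word read at a center $c$ is within $n/10$ of $w(c)$, while the word read at any other point is farther than $n/10$ from every codeword.

We choose $C$ at random, as in the theorem of Ab\'ert and Weiss \cite{AW}. By freeness, there is a finite partition of $X$ such that, for $x$ outside a set of measure less than $\eta/5$, the points $gx$, $g\in B^{-1}BS^{-1}$, lie in distinct atoms. Put each atom into $C$ independently with probability $p$. For a nonexceptional $x$, event (i) has probability $(1-p)^N<\eta/5$. For a given $c=s^{-1}x$, event (iii) requires more than $n/20$ centers among the at most $n^2$ points of $B^{-1}Bc$. Since $pn\le1/200$, the exponential Markov inequality bounds its probability by
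$$
\exp(2pn^2-n/20)\le\exp(-n/25).
$$
So (iii) has probability less than $\eta/5$. The set in (ii) has measure less than $\eta/5$, and the expectation of $\mu(z'\ne z)$ is at most $pn\le\eta/5$. Thus the sum of $\mu(z'\ne z)$ and the measure of the set of decoding errors has expectation less than $\eta$, and some choice of $C$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use the Baire category scheme for partitions (compare \cite{W}). Fix $n\in\N$ and $g\in G$, and put $A=A_ng^{-1}$. This set is sufficient, so it has the doubling property by Lemma \ref{doub}. As $G$ is not virtually cyclic, $A$ is compressing by Theorem \ref{comb}. For $k\in\N$ consider the family of sets $Z$ such that
$$
H\bigl(\mu,\P\,\big|\,(\P\vee\{Z,Z^c\})^A\bigr)<1/k.
$$
It is open, because this conditional entropy is an infimum, over the finite subsets of $A$, of continuous functions of $Z$. It is also dense. If $e\in A$ this is trivial, and otherwise it follows from Lemma \ref{code} and Fano's inequality. For $Z$ in the intersection of these families over all $n$, $g$ and $k$, we have $\P\subset\Q^{A_ng^{-1}}$, that is, $g^{-1}(\P)\subset\Q^{A_n}$, for all $n$ and $g$. This completes the proof.
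\end{proof}

\begin{rem}
The last step needs the family $(A_n)$ to be countable. We do not determine which groups admit an uncountable family $\mathcal A$ of subsets with $\Pi_G(\P)=\bigcap_{A\in\mathcal A}\P^A$ for all processes.
\end{rem}

\begin{thebibliography}{DOWZ}
\bibitem[AW]{AW} M.~Ab\'ert and B.~Weiss, \emph{Bernoulli actions are weakly contained in any free action}, Ergodic Theory Dynam. Systems \textbf{33} (2013), 323--333.
\bibitem[AMR]{AMR} A.~Alpeev, T.~Meyerovitch and S.~Ryu, \emph{Predictability, topological entropy and invariant random orders}, arXiv:1812.10833.
\bibitem[BBJK]{BBJK} Z.~Bar-Yossef, Y.~Birk, T.~S.~Jayram and T.~Kol, \emph{Index coding with side information}, IEEE Trans. Inform. Theory \textbf{57} (2011), 1479--1494.
\bibitem[BKL]{BKL} A.~Blasiak, R.~Kleinberg and E.~Lubetzky, \emph{Lexicographic products and the power of non-linear network coding}, Proc. 52nd IEEE Symposium on Foundations of Computer Science, 2011.
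\bibitem[CW]{CW} N.~Chandgotia and B.~Weiss, \emph{Predictive sets}, arXiv:1911.04935.
\bibitem[C]{C} J.-P.~Conze, \emph{Entropie d'un groupe ab\'elien de transformations}, Z. Wahrsch. Verw. Gebiete \textbf{25} (1972), 11--30.
\bibitem[Da]{Da} A.~I.~Danilenko, \emph{Entropy theory from the orbital point of view}, Monatsh. Math. \textbf{134} (2001), 121--141.
\bibitem[DOWZ]{DOWZ} T.~Downarowicz, P.~Oprocha, M.~Wi\c{e}cek and G.~Zhang, \emph{Multiorders in amenable group actions}, Groups Geom. Dyn. \textbf{18} (2024), 25--65; arXiv:2108.03211.
\bibitem[F]{F} E.~F\o lner, \emph{Generalization of a theorem of Bogolio\`uboff to topological abelian groups}, Math. Scand. \textbf{2} (1954), 5--18.
\bibitem[GTW]{GTW} E.~Glasner, J.-P.~Thouvenot and B.~Weiss, \emph{Entropy theory without a past}, Ergodic Theory Dynam. Systems \textbf{20} (2000), 1355--1370.
\bibitem[Ka]{Ka} B.~Kami\'nski, \emph{The theory of invariant partitions for $\Z^d$-actions}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. \textbf{29} (1981), 349--362.
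\bibitem[KL]{KL} D.~Kerr and H.~Li, \emph{Ergodic Theory: Independence and Dichotomies}, Springer, 2016.
\bibitem[K]{K} J.~C.~Kieffer, \emph{A generalized Shannon--McMillan theorem for the action of an amenable group on a probability space}, Ann. Probab. \textbf{3} (1975), 1031--1037.
\bibitem[OW]{OW} D.~S.~Ornstein and B.~Weiss, \emph{Every transformation is bilaterally deterministic}, Israel J. Math. \textbf{21} (1975), 154--158.
\bibitem[RS]{RS} V.~A.~Rokhlin and Ya.~G.~Sinai, \emph{Construction and properties of invariant measurable partitions}, Dokl. Akad. Nauk SSSR \textbf{141} (1961), 1038--1041.
\bibitem[RW]{RW} D.~J.~Rudolph and B.~Weiss, \emph{Entropy and mixing for amenable group actions}, Ann. of Math. \textbf{151} (2000), 1119--1150.
\bibitem[W]{W} B.~Weiss, \emph{Some generic properties of processes}, arXiv:2507.21620.
\end{thebibliography}

\end{document}
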